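\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\def\Real{\mathbb{R}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\fa{\mathfrak{a}}
\def\fk{\mathfrak{k}}\def\fl{\mathfrak{l}}\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}\def\fp{\mathfrak{p}}\def\fr{\mathfrak{r}}
\def\so{\mathfrak{so}}\def\su{\mathfrak{su}}\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}\def\co{\mathfrak{co}}
\def\R{\mathcal{R}}\def\cP{\mathcal{P}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tRic}{\widetilde{Ric}}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title{Holonomy of vacuum Einstein pseudo-Riemannian manifolds of index two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The holonomy algebras of vacuum Einstein (Ricci-flat) manifolds of signature $(2,n)$ are determined. They are exactly the subalgebras of $\so(2,n)$ spanned by the images of Ricci-flat algebraic curvature tensors. The weakly irreducible ones are described by four explicit types of spanning subspaces and one further family, and metrics are constructed for all of them. The bound on the index is optimal: the same criterion is valid in signature $(r,s)$ if and only if $\min(r,s)\le2$.
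\end{abstract}

\section{Introduction}

The holonomy algebras of Einstein Lorentzian manifolds were classified by Galaev \cite{G1}, on the basis of the classification of Lorentzian holonomy algebras completed in \cite{Le}. He later extended the case of non-zero cosmological constant to arbitrary signature, with metrics for all the algebras in signature $(2,n)$ \cite{G2}. That extension uses the non-degeneracy of the Ricci tensor and does not apply to vacuum Einstein, i.e.\ Ricci-flat, manifolds. For these, the known results beyond the Lorentzian signature concern special classes, such as irreducible holonomy \cite{Br,Ar} and Lorentz-K\"ahler manifolds \cite{G3}. Without the Einstein equation, holonomy algebras of index two were studied in \cite{Ik,GT,G4}. In particular, \cite{G4} shows that their orthogonal part can be any subalgebra of $\so(n)$, so no list as short as the Lorentzian one can be expected.

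In this paper we solve the vacuum problem in index two. For $\g\subset\so(r,s)$ let $\R_0(\g)$ be the space of algebraic curvature tensors with values in $\g$ and zero Ricci tensor. We call $\g$ a {\it vacuum Berger algebra} if it is spanned by the images of the elements of $\R_0(\g)$. By the Ambrose--Singer theorem, the holonomy algebra of a Ricci-flat manifold has this property. In the Lorentzian signature the converse follows from \cite{G1}. We find all signatures in which the converse is true.

\begin{theorem}\label{A}
If $\min(r,s)\le2$, then a subalgebra of $\so(r,s)$ is the holonomy algebra of a Ricci-flat manifold if and only if it is a vacuum Berger algebra. If $\min(r,s)\ge3$, then $\so(r,s)$ contains a vacuum Berger algebra that is not the holonomy algebra of any Ricci-flat manifold.
\end{theorem}

The proof also describes the algebras. Recall that $\g$ is {\it weakly irreducible} if it preserves no proper non-degenerate subspace. In Section \ref{list} we write down four types (E1)--(E4) of {\it elementary subspaces} of $\so(r,s)$ and a family (F) of subalgebras.

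\begin{theorem}\label{B}
Let $1\le r\le2$, $r\le s$, and let $\g\subset\so(r,s)$ be weakly irreducible. The following are equivalent:
\begin{description}
\item[(1)] $\g$ is the holonomy algebra of a Ricci-flat manifold;
\item[(2)] $\g$ is a vacuum Berger algebra;
\item[(3)] $\g$ is spanned by elementary subspaces, or belongs to the family {\rm (F)}.
\end{description}
\end{theorem}

For $r=1$ only (E1) and (E2) occur, and they give the vacuum holonomy algebras of \cite{G1}. Together with \cite{G2}, the case $r=2$ covers Einstein manifolds of signature $(2,n)$ with any cosmological constant. Here are two special cases. The first strengthens the result of \cite{G4} in index two.

\begin{cor}\label{c1}
For $n\ge1$ and any subalgebra $\fr\subset\gl(2,\Real)\oplus\so(n)$, the algebra $\fr\ltimes((\Real^2\otimes\Real^n)\oplus\Real)\subset\so(2,n+2)$ is the holonomy algebra of a Ricci-flat manifold.
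\end{cor}

\begin{cor}\label{c2}
The holonomy algebras of Ricci-flat manifolds of signature $(2,2)$ are the subalgebras $\g^+\oplus\g^-\subset\fsl(2,\Real)\oplus\fsl(2,\Real)=\so(2,2)$, where each of $\g^\pm$ is zero, a nilpotent line, a Borel subalgebra or $\fsl(2,\Real)$.
\end{cor}

Section \ref{curv} describes the curvature tensors. The implication (2)$\Rightarrow$(3) is proved in Section \ref{alg}, and the metrics are constructed in Section \ref{met}. The counterexample for index at least three is given in Section \ref{three}. It rests on an obstruction from Einstein--Weyl geometry that can be found in Calderbank's paper \cite{Ca}.

Manifolds are connected and metrics are $C^\infty$. We claim neither analyticity nor completeness of our metrics. Theorem \ref{B} describes the algebras by spanning subspaces; it does not give normal forms up to conjugation.

\section{The list of holonomy algebras}\label{list}

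Let $(V,\<\cdot,\cdot\>)$ have signature $(r,s)$, $r\le s$. We identify $\so(V)$ with $\Lambda^2V$ by $(a\wedge b)c=\<a,c\>b-\<b,c\>a$, and write $a\odot b=a\otimes b+b\otimes a$. A tensor $R=\sum X^m\otimes Y^m\in S^2\g$ defines $R(x,y)=\sum\<X^mx,y\>Y^m$. It belongs to $\R_0(\g)$ if and only if
$$\sum X^m\wedge Y^m=0\ \text{ in }\Lambda^4V,\qquad \sum X^mY^m=0\ \text{ in }{\rm End}\,V.$$
We call these the {\it Bianchi} and the {\it Ricci conditions}. The image of $R$ is the set of its contractions with linear functionals on $\so(V)$.

Let $E$ be a non-degenerate subspace with an orthonormal basis $e_k$, and put $\epsilon_k=\<e_k,e_k\>$. As in \cite{Le,G1}, for $\h\subset\so(E)$ let $\cP(\h)$ be the space of linear maps $P:E\to\h$ with
\begin{equation}\label{cyc}
\<P(x)y,y'\>+\<P(y)y',x\>+\<P(y')x,y\>=0,
\end{equation}
and put $\tRic P=\sum\epsilon_kP(e_k)e_k$.

Let $U\subset V$ be isotropic of dimension one or two, and choose a Witt decomposition $V=U\oplus E\oplus U^*$ with dual bases $p_a\in U$, $q_a\in U^*$. The stabilizer of $U$ is
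$$\fp=\gl(U)\oplus\so(E)\oplus(U\wedge E)\oplus\Lambda^2U.$$
The summands have degrees $0,0,1,2$. Put $\fn=(U\wedge E)\oplus\Lambda^2U$. The first two components of $X\in\fp$ are denoted by $K$ and $B$. Elements of $U\wedge E$ are written as $Y=\sum p_a\wedge Y_a$.

If $\dim U=2$, put $z=p_1\wedge p_2$. Then
$$[Y,Y']=\omega(Y,Y')z,\qquad \omega(Y,Y')=\<Y_1,Y_2'\>-\<Y_2,Y_1'\>.$$
For $K\in\gl(U)$ and a subspace $N\subset U\wedge E$ define
\begin{gather*}
\kappa(K)=Kp_2\odot p_1-Kp_1\odot p_2,\qquad
Q(Y)=\Big(Y_1\wedge Y_2,\ \sum_{a,b}\<Y_a,Y_b\>p_a\otimes p_b\Big),\\
D(N)=\spa\{Q(Y)\mid Y\in N\}\subset\so(E)\oplus S^2U.
\end{gather*}

Let $r\le2$. The following subspaces of $\so(V)$, for all choices of the data, are called {\it elementary}.
\begin{description}
\item[(E1)] $p\wedge L$, where $p\ne0$ is isotropic and $L\subset p^\perp/\Real p$ is an isotropic line or an arbitrary plane.
\item[(E2)] The span of $p\wedge E'$ and of the elements $P(x)-\<\tRic P,x\>p\wedge q$, $x\in E'$. Here $p,q$ are isotropic, $\<p,q\>=1$, the subspace $E'\subset\{p,q\}^\perp$ is non-degenerate, $\dim E'\ge2$, and $P\in\cP(\so(E'))$.
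\item[(E3)] $\Real X+N+\Real z$, where $\dim U=2$, $N\subset U\wedge E$, and $X\in\fp$ satisfies $(B,\kappa(K))\in D(N)$.
\item[(E4)] $\spa\{X_0,n_0,p_1\wedge y,z\}$, where $\dim U=2$, $y\in E$ is a unit vector, and
$$X_0=2p_1\wedge q_1+p_2\wedge q_2,\qquad n_0=p_1\wedge q_2+p_2\wedge y.$$
\end{description}
The remaining algebras are the following.
\begin{description}
\item[(F)] $\bigoplus_{j=1}^d\big(\mathfrak f_j\ltimes(\pi_j\wedge F_j)\big)$, where $d\ge4$ and $\dim U=2$. The vectors $\pi_j\in U$ are pairwise independent, $E=\bigoplus F_j$ is an orthogonal decomposition with $F_j\ne0$, and $\mathfrak f_j\subset\so(F_j)$ is spanned by the values of the maps $P\in\cP(\mathfrak f_j)$ with $\tRic P=0$.
\end{description}
By \cite{Le,G1}, each $\mathfrak f_j$ is a sum, possibly empty, of algebras $\so(n)$ ($n\ge3$), $\su(m)$, $\mathfrak{sp}(m)$, $G_2$, $\mathfrak{spin}(7)$ acting on mutually orthogonal subspaces. We will not need this list.

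\section{The spaces of curvature tensors}\label{curv}

We first recall that $\R_0(\so(2,2))$ is the sum of the spaces of trace-free elements in the symmetric squares of the two simple ideals of $\so(2,2)$. For an isotropic plane $U$, one of these ideals is $\fsl(U)$, and $\spa\{\id_U,z\}$ is a Borel subalgebra of the other. A line in one of the ideals carries a non-zero trace-free tensor only if it is nilpotent.

Let $\g\subset\fp$, and let $\fa$, $\h$, $\fr$ be its projections to $\gl(U)$, $\so(E)$ and $\gl(U)\oplus\so(E)$. The homogeneous components of $R\in\R_0(\g)$ satisfy the Bianchi and Ricci conditions, although they need not lie in $S^2\g$. For $p,p'\in U$ and $x,x'\in E$, the anticommutators entering the Ricci condition are
\begin{gather*}
\{K,p\wedge x\}=-Kp\odot x,\qquad \{B,p\wedge x\}=p\odot Bx,\\
\{p\wedge x,p'\wedge x'\}=-\<x,x'\>p\odot p',\qquad \{K,z\}=\kappa(K).
\end{gather*}

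{\it Degree $0$.} The Bianchi condition excludes terms $K\odot B$. So this component is $R^0+\Lambda$ with $R^0\in\R_0(\h)$ and $\Lambda\in\R_0(\fa)$. If $\dim U=1$, then $\Lambda=0$. If $\dim U=2$, then $\Lambda$ is a trace-free element of $S^2(\fa\cap\fsl(U))$.

{\it Degree $1$.} This component is
$$R^1=\sum_{a,k}\epsilon_kP_a(e_k)\odot(p_a\wedge e_k)+v,\qquad v=\sum K^m\odot Y^m,\quad K^m\in\fa.$$
Let $\gl(U)$ act on the first factor of $U\wedge E$. The two conditions say that $P_a\in\cP(\h)$ and
\begin{equation}\label{deg1}
\sum K^mY^m=\sum(\tr K^m)Y^m=w,\qquad\text{where }\ w=\sum_ap_a\wedge\tRic P_a.
\end{equation}

{\it Degrees $\ge2$.} If $\dim U=1$, these terms lie in $S^2(U\wedge E)$. If $\dim U=2$, they have the form $X\odot z+\sum t_mY^m\otimes Y^m$ with $X\in\fp$, and the two conditions say that
\begin{equation}\label{deg2}
(B,\kappa(K))=\sum t_mQ(Y^m).
\end{equation}

\begin{lem}\label{contr}
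Let $\dim U=2$, let $\fm\subset\fp$ be a subspace containing $z$, and let $R\in S^2\g$ lie in $\fp\odot z+S^2\fm$. If $z\notin\g$, then $R\in S^2(\g\cap\fm)$. If $z\in\g$, then $R\in\g\odot z+S^2(\g\cap\fm)$.
\end{lem}
{\bf Proof.} Write $R=X\odot z+T$ with $T\in S^2\fm$. The contraction of $R$ with a functional vanishing on $\fm$ is a multiple of $z$ and lies in $\g$. This gives the first statement. Contraction with a functional equal to $1$ on $z$ shows that $X\in\g+\fm$. So we may take $X\in\g$, which gives the second statement. $\Box$

\section{Vacuum Berger algebras of index one and two}\label{alg}

In this section we prove (2)$\Rightarrow$(3) of Theorem \ref{B}. Let $\g$ be a weakly irreducible vacuum Berger algebra, and let $I$ be the span of the elementary subspaces contained in $\g$. Conjugates of elementary subspaces are elementary, so $I$ is an ideal. We must show that $I=\g$ unless $\g$ belongs to (F).

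If $\dim V\le3$, then $\g=0$. In signature $(2,2)$, the remarks opening Section \ref{curv} show that every vacuum Berger algebra is as in Corollary \ref{c2}. Nilpotent lines are of type (E1), they span $\fsl(2,\Real)$, and Borel subalgebras are of type (E3). We exclude these signatures from now on.

By \cite{DO,DL}, the irreducible subalgebras are $\so(1,n)$, $\so(2,n)$, $\su(1,m)$, $\mathfrak u(1,m)$, $\mathfrak u(1)\oplus\so(1,m)\subset\mathfrak u(1,m)$ and the irreducible $\so(1,2)\subset\so(2,3)$. The first three are simple and contain a subspace (E1), so $I=\g$. The next two are not vacuum Berger algebras, since Ricci-flat K\"ahler curvature takes values in $\su(1,m)$. For the last one, $S^2\g$ has two non-isomorphic irreducible summands, and the Ricci contraction is non-zero on the Casimir element and on the square of a nilpotent element. So $\R_0(\g)=0$.

Thus we may assume that $\g$ is reducible. Let $U$ be an invariant isotropic subspace of maximal dimension. {\it If $\dim U=2$, we choose $U$ so that $z\in\g$ whenever this is possible.} Let $N$ be the projection of $\g\cap\fn$ to $U\wedge E$.

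\subsection{Preparations}

We have $E\ne0$, and $E$ is Euclidean if $\dim U=2$. The algebra $\h$ preserves no non-zero isotropic subspace of $E$. Hence every invariant subspace of $E$ is non-degenerate, and $\h$ is completely reducible. A skew-symmetric operator commuting with $\h$ has imaginary eigenvalues, since its generalized eigenspaces with positive real part span an invariant isotropic subspace.

We speak of the {\it triangular case} if $\fa$ preserves a line, which we take to be $\Real p_1$. This includes $\dim U=1$.

\begin{lem}\label{split}
The Witt decomposition and the basis of $U$ can be chosen so that $[\h,\h]\subset\g$ and the following holds.
\begin{description}
\item[(a)] In the triangular case, $\g$ is normalized by $\h$ and by the diagonal part of each element of $\fa$.
\item[(b)] Otherwise $\g$ is normalized by $\fr$. If $\id_U\in\fa$, then $\id_U$ normalizes $\g$. If $\fsl(U)\subset\fa$, then $\fsl(U)\subset\g$.
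\end{description}
\end{lem}
{\bf Proof.} Let $\hat\g=\fl\ltimes\mathfrak u$ be the decomposition of the algebraic hull of $\g$ into a reductive part and the unipotent radical. Since $[\hat\g,\hat\g]=[\g,\g]$ (see \cite{Ho} for these facts), $\fl$ normalizes $\g$ and $[\fl,\fl]\subset\g$. Choose the Witt decomposition, and in case (a) the line $\Real p_2$, to be $\fl$-invariant.

The algebra $\mathfrak u$ acts trivially on completely reducible subquotients of $V$. So the $\fl$-component of $X\in\g$ is $K+B$ in case (b), and the diagonal part of $K$ plus $B$ in case (a). The algebra $[\fl,\fl]$ lies in $\so(E)$, apart from the ideal $\fsl(U)$ when $\fsl(U)\subset\fa$; this non-compact ideal acts trivially on the Euclidean space $E$. Finally, if $K+B$ is central in $\fl$ and $K$ has real eigenvalues, then $K$ and $B$ are its hyperbolic and elliptic parts, so both lie in $\fl$. All statements follow. $\Box$

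\medskip
Let $\fk\subset\h$ be spanned by the values of the maps $P_a$ and $R^0(\cdot,y)$, for all $R\in\R_0(\g)$ and $y\in E$. These maps lie in $\cP(\h)$, and $\tRic R^0(\cdot,y)=0$. Since $\fl$ preserves $\R_0(\g)$, the space $\fk$ is an ideal of $\h$. We use the decomposition known from \cite{Le}. Write $E=E_0\oplus\bigoplus_{i\ge1}E_i$ orthogonally, where $E_0$ is the space of vectors annihilated by $\fk$ and the other $E_i$ are $\h$-irreducible. By \eqref{cyc}, for each of our maps $P$ we have $P(E_0)=0$ and $P(E_i)\subset\so(E_i)$. Thus
$$\fk=\bigoplus_{i\ge1}\fk_i,\qquad\fk_i\subset\so(E_i).$$
If $E$ is Euclidean, then $\fk_i$ is irreducible on $E_i$. Indeed, the same argument shows that its irreducible summands are pairwise non-isomorphic, hence $\h$-invariant.

Put $\fk_i'=[\fk_i,\fk_i]$ and $\fk'=\bigoplus\fk_i'\subset\g$. By Schur's lemma the centre of $\fk_i$ is zero or is spanned by a complex structure $J_i$. Taking $y=e_k$, $y'=J_ie_k$ in \eqref{cyc} and summing over a basis of $E_i$, we get
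\begin{equation}\label{centre}
P(x)\equiv c_i\<J_i\tRic P,x\>J_i\pmod{\fk_i'}\qquad(P\in\cP(\fk_i)),
\end{equation}
with a constant $c_i\ne0$. In particular, $P$ takes values in $\fk_i'$ if $\tRic P=0$, and $R^0\in S^2\fk'$.

\begin{lem}\label{Ni}
If $\fk_i$ normalizes $\g$, then $\g=\g_i\oplus N_i$, where $\g_i$ is the stabilizer of $E_i$ in $\g$ and $N_i=\g\cap(U\wedge E_i)\ne0$.
\end{lem}
{\bf Proof.} Let $Y$ be the $U\wedge E_i$-component of $X\in\g$. Subtracting from $X$ an element of $\fk_i'$, we get $[\fk_i,X]=[\fk_i,Y]\subset\g$. The module generated by $[\fk_i,Y]$ contains $Y$, since $E_i$ is completely reducible without fixed vectors. So $Y\in\g$. If $N_i=0$, then $E_i$ is $\g$-invariant, which is impossible. $\Box$

\begin{lem}\label{v0}
If $\Lambda=0$ and $v=0$ for all $R\in\R_0(\g)$, then $\fk=\fk'$, and $\g$ is spanned by $\fk$, the $N_i$, and the images of the elements of $\R_0(\g)$ of degree $\ge2$.
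\end{lem}
{\bf Proof.} By \eqref{deg1} and \eqref{centre}, $w=0$ and $\fk=\fk'\subset\g$. By Lemma \ref{Ni}, $R^1\in\bigoplus\fk_i\odot N_i$. Hence $R^0$, $R^1$ and $R-R^0-R^1$ belong to $\R_0(\g)$. $\Box$

\medskip
Here and below, ``of degree $\ge2$'' means that the components of degrees $0$ and $1$ vanish.

\begin{lem}\label{I}
\begin{description}
\item[(a)] If $p$ is isotropic and $R\in\R_0(\g)\cap S^2(p\wedge p^\perp)$, then the image of $R$ lies in $I$.
\item[(b)] Let $\dim U=2$ and $z\in\g$. Then $I$ contains $\g\cap\fn$, each $X\in\g$ with $(B,\kappa(K))\in D(N)$, and the image of each $R\in\R_0(\g)$ of degree $\ge2$.
\item[(c)] Let $\dim U=2$, $z\in\g$, and $\sum X^m\odot Y^m\in\R_0(\g)$ with $X^m\in\g$, $Y^m\in N$. Then $\sum\omega(Y,Y^m)X^m\in I$ for each $Y\in N$.
\item[(d)] Let $\dim U=2$, and let $M\subset\g\cap(U\wedge E_i)$ be a non-zero $\fk_i$-submodule not of the form $p\wedge E_i$. Then $\omega$ is non-degenerate on $M$, $z\in\g$, and $\fk_i'\subset I$.
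\end{description}
\end{lem}
{\bf Proof.} (a) The image is $p\wedge L$, and by the Ricci condition $L$ is not a non-isotropic line. Use (E1).

(b) Use (E3), Lemma \ref{contr} with $\fm=\fn$, and \eqref{deg2}.

(c) Acting by $Y$ on the given tensor, we get the tensor
$$\sum[Y,X^m]\odot Y^m+\sum\omega(Y,Y^m)X^m\odot z\in\R_0(\g)$$
of degree $\ge2$. Apply (b).

(d) By Schur's lemma, either $M=U\wedge E_i$, or in a suitable basis of $U$ we have $M=\{p_1\wedge x+p_2\wedge Jx\mid x\in E_i\}$ for an orthogonal complex structure $J$ commuting with $\fk_i$. In both cases $\omega$ is non-degenerate on $M$, so $z\in[M,M]\subset\g$. In the first case $D(M)=\so(E_i)\oplus S^2U$. In the second case $D(M)$ is spanned by the elements $(x\wedge Jx,|x|^2(p_1\otimes p_1+p_2\otimes p_2))$, so it contains $\su(E_i,J)\oplus0\supset\fk_i'\oplus0$. Apply (b). $\Box$

\subsection{The case when $\fa$ preserves no line}

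Here $\dim U=2$. Suppose first that $\fsl(U)\subset\fa$. Then $\fsl(U)\subset\g$, so the projection of $\g$ to $U\wedge E$ lies in $\g$ and has the form $U\wedge E'$. The orthogonal complement of $E'$ in $E$ is $\g$-invariant, hence $E'=E$. Thus $\fn\subset\g$ and $D(N)=\so(E)\oplus S^2U$. By Lemma \ref{I}(b), $I=\g$.

Otherwise $\fa\subset\spa\{\id_U,J\}$ for a complex structure $J$ on $U$, and $\Lambda=0$. If $\dim\fa=1$, then \eqref{deg1} gives $v=0$ and $w=0$. If $\dim\fa=2$, then $\g$ is graded by Lemma \ref{split}, so the homogeneous components of each $R\in\R_0(\g)$ lie in $\R_0(\g)$. In this case \eqref{deg1} gives
$$v=\tfrac12(\id_U\odot w-J\odot Jw).$$
Therefore $w$ lies in $N^c=N\cap JN$. This space is invariant under $\fr$ and $\fa$, hence under $\h$. So it contains the components $w^{(i)}\in U\wedge E_i$ of $w$, and also $J_iw^{(i)}$ when $J_i$ is defined.

We claim that Lemma \ref{I}(d) applies for each $i\ge1$. If $w^{(i)}\ne0$ for some $R$, take $M=N^c\cap(U\wedge E_i)$, which is $J$-invariant. Otherwise $\fk_i=\fk_i'\subset\g$ by \eqref{centre}. Then take $M=N_i$, which is $\fr$-invariant. In both cases $M$ is not of the form $p\wedge E_i$.

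If $z\notin\g$, it follows that $\fk=0$, so all $R\in\R_0(\g)$ have degree $\ge2$. Lemma \ref{contr} then gives $\g\subset\fn$, which contradicts $\fa\ne0$. Thus $z\in\g$ and $\fk'\subset I$.

If $\dim\fa=1$, Lemmas \ref{v0} and \ref{I}(b) give $I=\g$. If $\dim\fa=2$, it remains to consider $R^1$. By \eqref{centre},
$$R^1\equiv v+\sum_ic_iJ_i\odot J_iw^{(i)}\pmod{\fk'\odot N}.$$
Hence $R^1\in\fr\odot N^c+\fk'\odot N$. The form $\omega$ is non-degenerate on the complex subspace $N^c$. By Lemma \ref{I}(c), the image of $R^1$ lies in $I$. So $I=\g$.

\subsection{The triangular case: removing $R^0$ and $P_a$}

Now $\h$ normalizes $\g$, and Lemma \ref{Ni} applies for each $i\ge1$. Hence the isometry equal to $-1$ on $E_i$ and to $1$ on $E_i^\perp$ normalizes $\g$. For $R\in\R_0(\g)$, the part $R^{(i)}$ that is odd under this isometry belongs to $\R_0(\g)\cap(\g_i\odot N_i)$. We show that the images of $R^{(i)}$ and of the $E_i$-part of $R^0$ lie in $I$.

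If $N_i$ is not of the form $p\wedge E_i$, then $\dim U=2$, and this follows from Lemma \ref{I}(b)--(d).

Let $N_i=p\wedge E_i$. For $R^0$ apply (E2) to the maps $R^0(\cdot,y)$, $y\in E_i$, which take values in $\fk_i'\subset\g$. Next write $R^{(i)}=\sum\epsilon_kX(e_k)\odot(p\wedge e_k)$ with $X:E_i\to\g_i$. Separating the components of $X(x)$ in $\Lambda^2E_i$ and $\Lambda^2E_i^\perp$, we see that the Bianchi and Ricci conditions give
$$X(x)=P(x)+p\wedge\xi(x),\qquad P\in\cP(\fk_i),\quad\xi(x)\in E_i^\perp,\quad\<p,\xi(x)\>=-\<\tRic P,x\>.$$
If $\tRic P=0$, then $P(x)\in\fk_i'\subset\g$. So $P(x)\in I$ by (E2), and $p\wedge\xi(x)\in I$ by (E1).

If $\tRic P\ne0$, then by \eqref{centre} there is an $x$ with $P(x)\in\fk_i'$ and $\<p,\xi(x)\>=1$. Consequently $p\wedge q\in\g$ for an isotropic $q\perp E_i$ with $\<p,q\>=1$. Decompose an arbitrary $X(x)$ into eigenvectors of ${\rm ad}(p\wedge q)$. We get $P(x)-\<\tRic P,x\>p\wedge q\in\g$ and an element of $\g\cap(p\wedge p^\perp)$. They lie in $I$ by (E2) and (E1).

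Call $R\in\R_0(\g)$ {\it reduced} if $R^0=0$ and all $P_a=0$. Subtracting $R^0$, and then the odd parts one after another, we see that $\g$ is spanned by $I$ and the images of reduced tensors. If $\dim U=1$, a reduced tensor lies in $S^2(U\wedge E)$ by \eqref{deg1}, and $I=\g$ by Lemma \ref{I}(a).

\subsection{The triangular case: reduced tensors}

Let $\dim U=2$, and put
$$\nu=p_1\wedge q_2,\qquad H=p_1\wedge q_1-p_2\wedge q_2.$$
Thus $\nu p_1=0$, $\nu p_2=-p_1$, $Hp_1=-p_1$ and $Hp_2=p_2$. By Section \ref{curv}, a reduced tensor has
$$\Lambda=\lambda\,\nu\odot\nu+\mu\,\nu\odot H,\qquad v=\nu\odot(p_1\wedge b+p_2\wedge c)-H\odot(p_1\wedge c),$$
where $\lambda,\mu\in\Real$ and $b,c\in E$. There are three cases.

\medskip
{\bf Case 1:} {\it $(\mu,c)\ne0$ for some reduced tensor.} Contracting this tensor, we see that $H,\nu\in\fr$. By Lemma \ref{split}, $H$ normalizes $\g$. The eigenvalues of ${\rm ad}\,H$ are $-2$ on $\nu$, $-1$ on $p_1\wedge E$, $1$ on $p_2\wedge E$, and $0$ on the diagonal part of $\gl(U)$, on $\so(E)$ and on $z$. Hence
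$$\g=\g^0\oplus\Real\nu\oplus(p_1\wedge E')\oplus(p_2\wedge E''),$$
where $\g^0$ is the centralizer of $H$ in $\g$. Bracketing with $\nu$ shows that $E''\subset E'$.

If $z\notin\g$, then $E''=0$. Then the isotropic plane $U'=\spa\{p_1,q_2\}$ is invariant and $\Lambda^2U'=\Real\nu\subset\g$. This contradicts the choice of $U$.

So $z\in\g$. It follows that $\g$ is graded and $H\in\g$. The subspace $\spa\{H,\nu\}$ is of type (E3) for the plane $U'$, on which $H$ acts as $-\id$. The components of degrees $0$ and $1$ of a reduced tensor have images in $\spa\{H,\nu\}+N\subset I$. The remaining part is covered by Lemma \ref{I}(b). Thus $I=\g$.

\medskip
{\bf Case 2:} {\it $(\mu,c)=0$ for all reduced tensors, and $(\lambda,b)\ne0$ for one of them.} Then $\g$ contains an element
$$\tilde\nu\equiv\nu+p_1\wedge y'+p_2\wedge y\pmod{\Real z}.$$
Put $E''=\{Y_2\mid Y\in N\}$. This space is $\h$-invariant, and bracketing with $\tilde\nu$ shows that $p_1\wedge E''\subset N$. Changing $\tilde\nu$ by an element of $\g\cap\fn$, we assume $y\perp E''$. By Lemma \ref{contr} with $\fm=\Real\nu\oplus\fn$, each reduced tensor has the form
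$$R=\lambda\,\tilde\nu\odot\tilde\nu+\tilde\nu\odot Y+T+X\odot z,\qquad Y\in\g\cap\fn,\quad T\in S^2(\g\cap\fn),\quad X\in\g,$$
with $X=0$ if $z\notin\g$. The equality $c=0$ means $2\lambda y+Y_2=0$. Hence $\lambda y=0$ and $Y\equiv p_1\wedge x\pmod{\Real z}$ for some $x\in E$.

Suppose that $z\notin\g$. Then $\omega$ vanishes on $N$, so $E''=0$ and $\g\cap\fn\subset p_1\wedge p_1^\perp$. If $y=0$, Lemma \ref{I}(a) applies to $R$, and $I=\g$. If $y\ne0$, then $\lambda=0$, the Bianchi condition gives $y\wedge x=0$, and the Ricci condition gives $\<y,x\>=0$. So $(\lambda,b)=0$ for every reduced tensor, a contradiction.

Now let $z\in\g$. We may take $Y=p_1\wedge x$ and $T\in S^2N$. If $y=0$, then $\tilde\nu\in p_1\wedge p_1^\perp$. For a suitable $t$ the tensor $\tilde\nu\odot(\lambda\tilde\nu+Y+tz)$ is Ricci-flat. Lemma \ref{I}(a) applies to it, and Lemma \ref{I}(b) applies to its difference with $R$.

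Let $y\ne0$. Then $\lambda=0$, and we may assume $x\ne0$, since otherwise $R$ has degree $\ge2$. As $Q(p_1\wedge x)=(0,|x|^2p_1\otimes p_1)$ and $\kappa(\nu)=-2p_1\otimes p_1$, we have $\tilde\nu\in I$. It remains to prove that $X\in I$.

Let $\lambda_1,\lambda_2$ be the diagonal entries of $K$. Then $[X,\tilde\nu]-(\lambda_1-\lambda_2)\tilde\nu\in\g\cap\fn$. Its $p_2\wedge E$-component gives $(2\lambda_2-\lambda_1)y+By\in E''$. Since $y$ and $By$ are orthogonal to each other and to $E''$,
$$By=0,\qquad\lambda_1=2\lambda_2.$$
The Bianchi condition gives $B+y\wedge x\in E\wedge E''$. Applying this operator to $y$, we get $x\in\Real y+E''$. Therefore $B\in E\wedge E''$. As $B$ preserves $E''$, we conclude that $B\in\Lambda^2E''$.

If $E''\ne0$, evaluate $Q$ on $p_1\wedge E''$, and its polarization on pairs from $p_1\wedge E''$ and $N$. This shows that
$$D(N)\supset\Lambda^2E''\oplus\spa\{p_1\otimes p_1,\ p_1\odot p_2\}.$$
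The right-hand side contains $(B,\kappa(K))$, so $X\in I$.

If $E''=0$, then $B=0$ and $p_1\wedge y\in\g$. If $\lambda_2=0$, then $X\in\Real\tilde\nu+\g\cap\fn\subset I$. If $\lambda_2\ne0$, then $X_0=2p_1\wedge q_1+p_2\wedge q_2$ normalizes $\g$ by Lemma \ref{split}. Its eigenvalues on $\nu$, $p_2\wedge E$, $p_1\wedge E$ and $z$ are $-1,-1,-2,-3$. Decomposing $X$ and $\tilde\nu$ into eigenvectors, we get $X_0\in\g$ and $\nu+p_2\wedge y\in\g$. After a rescaling of $p_2$ and $q_2$, these two elements together with $p_1\wedge y$ and $z$ span a subspace (E4). Thus $X\in\Real X_0+\Real\tilde\nu+\g\cap\fn\subset I$. So $I=\g$ in Case 2.

\medskip
{\bf Case 3:} {\it all reduced tensors have degree $\ge2$.} If $z\in\g$, use Lemma \ref{I}(b). Let $z\notin\g$. Then $\omega$ vanishes on $N$, the projection $\g\cap\fn\to N$ is bijective, and each reduced $R$ lies in $S^2(\g\cap\fn)$. Write its projection to $S^2N$ as
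$$\sum_{a,b,k}(p_a\wedge e_k)\otimes(p_b\wedge T_{ab}e_k),\qquad T_{ab}^t=T_{ba}.$$
The Bianchi condition gives $T_{12}=T_{21}$. The vanishing of $\omega$ on the image gives $T_{a1}T_{b2}=T_{a2}T_{b1}$. So the symmetric operators $T_{ab}$ commute, and $T_{11}T_{22}=T_{12}^2$. In a common orthonormal eigenbasis we obtain
\begin{equation}\label{diag}
R=\sum_kt_kZ^k\otimes Z^k,\qquad Z^k\in\g\cap(\rho_k\wedge e_k+\Real z),\qquad\sum_kt_k\rho_k\otimes\rho_k=0,
\end{equation}
with non-zero $\rho_k\in U$, the sums being over those $k$ for which $t_k\neq0$.

Consider the lines $\Real\pi\subset U$ for which $\{x\in E\mid\pi\wedge x\in N\}\ne0$. The corresponding subspaces of $E$ are mutually orthogonal, because $\omega|_N=0$. So there are finitely many such lines $\Real\pi_1,\dots,\Real\pi_d$, with subspaces $F_1,\dots,F_d$.

If $d\le3$, the tensors $\pi_j\otimes\pi_j$ are independent. Then the terms of \eqref{diag} belonging to one line form a Ricci-flat tensor, and Lemma \ref{I}(a) gives $I=\g$.

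Let $d\ge4$. The connected group of $\g$ permutes the lines, hence fixes them. So $\fa\subset\Real\id_U$, and $\Lambda=v=0$ for all $R\in\R_0(\g)$. By Lemma \ref{I}(d), each $N_i$ equals $\pi_j\wedge E_i$ for some $j$. By Lemma \ref{v0} and \eqref{diag}, $\g$ is spanned by $\fk$ and the elements
$$\pi_j\wedge x+\ell_j(x)z,\qquad x\in F_j,$$
where $\ell_j$ is a linear functional vanishing on each $E_i\subset F_j$, $i\ge1$. Choose $\pi_j'\in U$ with $\pi_j\wedge\pi_j'=z$, and replace $F_j$ by $\{x+\ell_j(x)\pi_j'\mid x\in F_j\}$. This removes $\ell_j$. The new spaces $F_j$ span a complement of $U$ in $U^\perp$, since otherwise $\g$ would annihilate a non-isotropic vector. Thus $\g$ belongs to (F). This completes the proof of (2)$\Rightarrow$(3). $\Box$

\section{Examples of vacuum Einstein metrics}\label{met}

We produce different parts of the holonomy in different regions of the manifold, and join these regions by flat pieces. Let $\dim V\ge4$. Call $\mathfrak w\subset\so(V)$ a {\it wave algebra} if it is the holonomy algebra of a simply connected Ricci-flat manifold $M$ at a point $x$ near which $M$ is flat, for some isometry $T_xM\simeq V$.

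\begin{lem}\label{glue}
The Lie algebra generated by two wave algebras is a wave algebra.
\end{lem}
{\bf Proof.} Use the given isometries and normal coordinates to identify neighbourhoods of the two base points with a neighbourhood of $0\in V$. Fix linear coordinates $t^1,\dots,t^m$ on $V$. Remove the cube $[0,\varepsilon]\times[-\varepsilon,\varepsilon]^{m-1}$ from $M_1$ and the cube $[-\varepsilon,0]\times[-\varepsilon,\varepsilon]^{m-1}$ from $M_2$, keeping in each case the open face $t^1=0$. We get two simply connected manifolds with boundary. Their holonomy groups are unchanged, because loops can be pushed off the cubes inside the flat regions.

Glue them along the boundaries by the identity map. The result is a simply connected Ricci-flat manifold, flat near the common face. Each loop at $0$ has the same parallel transport as a product of loops lying in the two pieces. So the holonomy group is generated by the two given groups. $\Box$

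\medskip
Let $W(\g)$ be the sum of the wave algebras contained in $\g$. It is an ideal, since conjugates of wave algebras are wave algebras. By Lemma \ref{glue}, it is itself a wave algebra.

We describe a metric $\<e,e\>$ by a $V$-valued coframe $e$ and its Levi-Civita connection form $A$, so that $de+A\wedge e=0$. Suppose that the manifold is simply connected, Ricci-flat and flat on some open set, and that $A$ takes values in $\g$. Then all parallel transports lie in the connected group of $\g$. By the Ambrose--Singer theorem, {\it all values of the curvature $dA+A\wedge A$ lie in $W(\g)$}. We also use the following consequence of pair symmetry: if the values of two curvature tensors agree modulo a subspace $\fm$, then their difference lies in $S^2\fm$.

\begin{prop}\label{elem}
Each elementary subspace contained in $\g$ lies in $W(\g)$. Hence an algebra spanned by elementary subspaces is the holonomy algebra of a Ricci-flat manifold.
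\end{prop}
{\bf Proof.} Let $\varphi(u)$ be a non-zero smooth function with compact support. If the construction uses only a non-degenerate subspace of $V$, we multiply by a flat factor.

{\it Types {\rm(E1)} and {\rm(E2)}.} The metrics are variants of those in \cite{G1}. Put $w=\tRic P$ and $X(x)=P(x)-\<w,x\>p\wedge q$. By \eqref{cyc}, the 2-form $\<P(x)dx\wedge dx\>$ on $E'$ is closed. Let $\varsigma$ be a polynomial primitive of it. For coordinates $u,v\in\Real$, $x\in E'$ and a function $H_0(u,x)$ put
\begin{equation}\label{KG}
\begin{aligned}
e&=q\,du+dx+p\big(dv+\varphi\varsigma+(\varphi\<w,x\>v+H_0)du\big),\\
A&=\varphi X(x)\,du+p\wedge\big(\varphi P(x)dx+\eta\,du\big),
\end{aligned}
\end{equation}
where the $E'$-valued function $\eta$ is defined by
$$\<\eta,dx\>=(\varphi'+\varphi^2\<w,x\>)\varsigma-\varphi v\<w,dx\>-d_xH_0.$$
Substitution gives $de+A\wedge e=0$.

For (E1) take $P=0$, $E'=\{p,q\}^\perp$ and $H_0=\varphi\<Tx,x\>$, where $T$ is a trace-free symmetric operator with image $L$. Such an operator exists for both kinds of $L$. The metric is a Ricci-flat plane wave whose connection form and curvature take values in $p\wedge L$, and the curvature values span $p\wedge L$.

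For (E2), the curvature equals $\varphi X(dx)\wedge du$ modulo $p\wedge E'$. So it has the form
$$-\varphi\sum\epsilon_kX(e_k)\odot(p\wedge e_k)+T,\qquad T\in S^2(p\wedge E').$$
The first summand is Ricci-flat by \eqref{deg1}. The coordinate $v$ enters the curvature only through the term $-\varphi(p\wedge w)\,dv\wedge du$, so $T$ does not depend on $v$. The Ricci tensor is therefore a constant multiple of
$$\big(\Delta H_0+\varphi'f_1(x)+\varphi^2f_2(x)\big)du^2,$$
where $f_1,f_2$ are polynomials. The Laplacian $\Delta$ of $E'$ is surjective on polynomials in any signature. So the metric is Ricci-flat for $H_0=\varphi'H_1(x)+\varphi^2H_2(x)$ with suitable polynomials $H_1,H_2$. It is flat outside the support of $\varphi$. Since $p\wedge E'\subset W(\g)$ by (E1), we get $X(x)\in W(\g)$.

{\it Type {\rm(E3)}.} This construction extends those of \cite{PW,G4}. We may replace $\g$ by the subalgebra generated by $X$, $N$ and $z$, so that $\g\subset\fp$. By (E1), $z\in W(\g)$. By \eqref{deg2}, there is $R=X\odot z+T\in\R_0(\g)$ with $T\in S^2N$.

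On the plane with coordinates $u^1,u^2$, let $\Phi(u^1)$ be a small non-zero function with compact support, and put
$$\alpha=\Phi'X\,du^2,\qquad\hat e=q_1du^1+(q_2+\Phi Xq_1)du^2.$$
Then $d\hat e+\alpha\wedge\hat e=0$. The $U^*$-component $\sum\theta^aq_a$ of $\hat e$ is a coframe on the plane, and $d\alpha=fX\theta^1\wedge\theta^2$ for a function $f\not\equiv0$. On $\Real^2\times U^\perp$, with $y=v+x\in U\oplus E$, put
$$e_0=\hat e+dy+\alpha y,\qquad\beta=f\sum_aT(x,q_a)\theta^a,\qquad T(x,q_a)=\sum_bp_b\wedge T_{ab}x.$$
We have $de_0+\alpha\wedge e_0=fXy\,\theta^1\wedge\theta^2$. The Bianchi identity for $R$ gives
$$Xx+T(x,q_1)q_2-T(x,q_2)q_1\in U.$$
Hence the form $de_0+(\alpha+\beta)\wedge e_0$ takes values in $U$. Modulo multiples of $\theta^1\wedge\theta^2$ it equals $f\sum_{a,b}\<T_{ab}x,dx\>\wedge\theta^ap_b$.

The operators $S_{ab}=\frac12(T_{ab}+T_{ba})$ are symmetric. So the part symmetric in $a,b$ is removed by passing to the coframe
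$$e=e_0-\tfrac12f\sum_{a,b}\<S_{ab}x,x\>\theta^ap_b.$$
The skew part and the multiples of $\theta^1\wedge\theta^2$ together have the form $-\zeta\wedge(\theta^1p_2-\theta^2p_1)=-\zeta\wedge ze$ for a 1-form $\zeta$. Thus the Levi-Civita form of $e$ is the $\g$-valued form $A=\alpha+\beta+\zeta z$.

Modulo $\Real z$, its curvature is
$$fX\theta^1\wedge\theta^2+f\sum_aT(dx,q_a)\wedge\theta^a$$
plus a $(\g\cap\fn)$-valued multiple of $\theta^1\wedge\theta^2$, which is absent if $T=0$. The forms $dx$ and the $E$-component of $e$ differ by combinations of the $\theta^a$. So the curvature tensor is $fR+Y\odot z$ with $Y\in\g\cap\fn$, and it is Ricci-flat. The metric is flat where $\Phi$ vanishes identically. Applying this first with $T=0$ and an arbitrary $X\in\g\cap\fn$, we get $\g\cap\fn\subset W(\g)$. The general case then gives $X\in W(\g)$.

{\it Type {\rm(E4)}.} On $\Real^5$ with coordinates $u,t,x,v_2,v_1$ put
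\begin{align*}
e&=q_1du+q_2\theta+y\,dx+p_2dv_2+p_1\sigma,\\
A&=\varphi(tX_0+xn_0)du+(p_1\wedge y)\eta+z\zeta,
\end{align*}
where
\begin{align*}
\theta&=dt+\tfrac12\varphi t^2du,\qquad
\sigma=dv_1+\varphi(\tfrac12t^2dv_2-x^2dt)+G\,du,\\
G&=-2\varphi tv_1+v_2(\tfrac12\varphi't^2-\tfrac32\varphi^2t^3-\varphi x)-\tfrac12\varphi^2t^2x^2,\\
\eta&=\varphi x\,dt+(\varphi v_2+\tfrac12\varphi^2t^2x)du,\\
\zeta&=-\varphi(t\,dv_2+x\,dx)+(2\varphi^2tx^2-\varphi'x^2-\partial_tG)du.
\end{align*}
The equation $de+A\wedge e=0$ amounts to the identities
\begin{gather*}
d\theta+\varphi t\,du\wedge\theta=0,\qquad\varphi x\,du\wedge\theta+\eta\wedge du=0,\qquad\zeta\wedge du=\varphi\,du\wedge(t\,dv_2+x\,dx),\\
d\sigma=2\varphi t\,du\wedge\sigma+\varphi x\,du\wedge dv_2+\eta\wedge dx+\zeta\wedge\theta,
\end{gather*}
which follow by substitution. Modulo $\Real z$, the only non-zero brackets are $[X_0,n_0]=-n_0$ and $[X_0,p_1\wedge y]=-2p_1\wedge y$. So modulo $\Real z$ the curvature is
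$$\varphi X_0\,\theta\wedge du+\varphi n_0\,dx\wedge du+(p_1\wedge y)\big(\varphi\,dx\wedge\theta+\varphi\,dv_2\wedge du+f\,\theta\wedge du\big)$$
for some function $f$. Hence the curvature tensor is
$$-\varphi\big(X_0\odot z+n_0\odot(p_1\wedge y)\big)$$
plus multiples of $(p_1\wedge y)\odot z$ and $z\odot z$. It is Ricci-flat, because $\{X_0,z\}=p_1\odot p_2=-\{n_0,p_1\wedge y\}$. The elements $p_1\wedge y$ and $z$ lie in $W(\g)$ by (E1). The formula for the curvature then shows that $X_0$ and $n_0$ do as well. $\Box$

\begin{prop}\label{fam}
Each algebra of the family {\rm(F)} is the holonomy algebra of a Ricci-flat manifold.
\end{prop}
{\bf Proof.} Any three of the tensors $\pi_j\otimes\pi_j$ form a basis of $S^2U$. Since $d\ge4$, there are numbers $t_j$, all non-zero, with $\sum t_j\pi_j\otimes\pi_j=0$. For $u\in U^*$ put $u^j=\<\pi_j,u\>$.

Apply \eqref{KG} with $p=\pi_j$, $E'=F_j$, the variable $u^j$ and $w=0$. Replace $\varphi P$ by a finite sum $\sum_l\varphi_lP_l$, where $\tRic P_l=0$, the values of the $P_l$ span $\mathfrak f_j$, and the supports of the $\varphi_l$ are disjoint and do not contain $0$. Add $t_j|x|^2/\dim F_j$ to the function $H_0$ that solves the vacuum equation. Denote the resulting connection form by $A_j$, and the $p$-component of the coframe by $dv+\sigma_j$. On $V=U\oplus E\oplus U^*$ put
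$$e=dv+dx+du+\sum_j\pi_j\sigma_j,\qquad A=\sum_jA_j.$$
The equation $de+A\wedge e=0$ is the sum of the equations for the separate $j$. The values of different $A_j$ commute, so the curvatures add up. The Ricci tensor is a multiple of $\sum t_j\pi_j\otimes\pi_j=0$.

The holonomy algebra lies in $\g$. The curvature at the origin spans $\bigoplus\pi_j\wedge F_j$. Along $x=0$ the form $A$ takes values in this ideal, and modulo the ideal the curvature takes all the values $P_l(x')$, $x'\in F_j$. So the holonomy algebra is $\g$. $\Box$

\medskip
For $\mathfrak f_j=0$ these metrics are symmetric spaces of index two, cf.\ \cite{CP}.

\medskip
{\bf Proof of Theorem \ref{B} and of the corollaries.} The implication (1)$\Rightarrow$(2) is the Ambrose--Singer theorem, (2)$\Rightarrow$(3) is proved in Section \ref{alg}, and (3)$\Rightarrow$(1) follows from Propositions \ref{elem} and \ref{fam}. The algebra in Corollary \ref{c1} is spanned by subspaces (E3), because $D(U\wedge E)=\so(E)\oplus S^2U$. Corollary \ref{c2} follows from the beginning of Section \ref{alg} and Proposition \ref{elem}. $\Box$

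\medskip
{\bf Proof of Theorem \ref{A} for $\min(r,s)\le2$.} Let a vacuum Berger algebra preserve an orthogonal decomposition $V_1\oplus V_2$. By the Bianchi identity, each of its curvature tensors is a sum of curvature tensors of $V_1$ and $V_2$. So the algebra is a direct sum of vacuum Berger algebras acting on $V_1$ and $V_2$. Taking products of manifolds, we reduce the problem to weakly irreducible algebras.

In definite signature the non-zero ones are $\so(n)$ ($n\ge4$), $\su(m)$, $\mathfrak{sp}(m)$, $G_2$ and $\mathfrak{spin}(7)$. All of them are holonomy algebras of Ricci-flat metrics \cite{Be,Br}. In the other signatures Theorem \ref{B} applies. $\Box$

\section{Manifolds of index at least three}\label{three}

Let $V=U\oplus V_0\oplus U^*$, where $U$ is isotropic of dimension three and $V_0$ is non-degenerate of any signature. Identify $U^*$ with the Euclidean space $\Real^3$ with its vector product. Consider
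$$\g=\co(3)\ltimes\Lambda^2U\subset\so(V),$$
where $\co(3)=\Real\id\oplus\so(3)\subset\gl(U^*)$. The next proposition proves the second part of Theorem \ref{A}.

\begin{prop}
The algebra $\g$ is a vacuum Berger algebra. If the holonomy algebra of a Ricci-flat manifold is contained in $\g$, then it is contained in $\Lambda^2U$.
\end{prop}
{\bf Proof.} A tensor $R\in\R_0(\g)$ has components in $S^2\co(3)$, $\co(3)\odot\Lambda^2U$ and $S^2\Lambda^2U$, and each of them lies in $\R_0(\g)$. The last component is arbitrary.

Let $\Lambda$ be the first component. For $p\in U$ and $\xi,\xi'\in U^*$ we have $\Lambda(p,\xi)\xi'=\Lambda(p,\xi')\xi$. So the Ricci condition says that $\Lambda(p,\xi)$ is trace-free on $U^*$. Then $\Lambda(p,\cdot)$ lies in the first prolongation of $\so(3)$, which is zero. Thus $\Lambda=0$.

The second component is a $\co(3)$-valued 2-form $K$ on $U^*$. The Bianchi and Ricci conditions say that $K$ is a curvature tensor on $U^*$ with skew-symmetric Ricci tensor. Write
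$$K(\xi,\xi')\xi''=\<b,\xi\times\xi'\>\xi''+M(\xi\times\xi')\times\xi'',\qquad b\in\Real^3,\quad M\in{\rm End}\,\Real^3.$$
The Bianchi identity says that the skew part of $M$ is $\frac12b\times(\cdot)$. The terms containing $b$ have skew-symmetric Ricci tensor, since $S^2\Real^3$ contains no $\so(3)$-submodule isomorphic to $\Real^3$. The symmetric part of $M$ is a three-dimensional Riemannian curvature tensor, so it is determined by its symmetric Ricci tensor. Hence the admissible $K$ are exactly those with $M=\frac12b\times(\cdot)$. As $b$ varies, their values span $\co(3)$. This proves the first statement.

The second statement amounts to the flatness of three-dimensional positive definite scalar-flat Einstein--Weyl structures, cf.\ \cite{Ca}. We give the computation. Take a local coframe whose connection form has values in $\g$. Let $\theta$ be the $U^*$-component of the coframe, let $\alpha\id+\gamma\times(\cdot)$ be the $\co(3)$-component of the connection form, and put $\Theta=\frac12\theta\times\theta$. By the above, for some $\Real^3$-valued function $b$,
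$$d\theta=-\alpha\wedge\theta-\gamma\times\theta,\qquad d\alpha=\<b,\Theta\>,\qquad d\gamma+\tfrac12\gamma\times\gamma=\tfrac12b\times\Theta.$$
The first equation gives $d\Theta=-2\alpha\wedge\Theta-\gamma\times\Theta$. Differentiating the last equation, we get
$$Db\times\Theta=0,\qquad\text{where }\ Db=db-2\alpha b+\gamma\times b.$$
Contraction with vectors annihilated by $\theta$ shows that $Db_i=\sum_jb_{ij}\theta^j$. The same equation then says that $b_{ij}=b_{ji}$. For $\beta=\<b,\theta\>$ we obtain
$$d\beta=\<Db\wedge\theta\>+\alpha\wedge\beta=\alpha\wedge\beta.$$
Differentiating once more,
$$0=d\alpha\wedge\beta=|b|^2\,\theta^1\wedge\theta^2\wedge\theta^3.$$
So $b=0$, and the curvature takes values in the ideal $\Lambda^2U$. By the Ambrose--Singer theorem, the holonomy algebra lies in this ideal. $\Box$

\medskip
Thus, starting from index three, the vacuum Einstein equation restricts the holonomy through differential identities that the space $\R_0(\g)$ does not detect. We do not classify the holonomy algebras in these signatures.

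\end{document}
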